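\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\h}{\check{\mathrm H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Grb}{\mathcal{G}rb_\Gamma}
\newcommand{\Bun}{2\text{-}\mathcal{B}un_\Gamma}
\newcommand{\Tors}{\mathcal{T}\!ors_\Gamma}
\newcommand{\lw}[2]{{}^{#1}\!#2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
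\newcommand{\sU}{\mathscr U}
\newcommand{\I}{\mathbf I}

\title{A Short Proof of the Equivalence of\\ Four Versions of Non-Abelian Gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nikolaus and Waldorf have shown that \v Cech cocycles, classifying maps, bundle gerbes and principal 2-bundles describe the same smooth non-abelian gerbes. We give a shorter proof. Bundle gerbes and principal 2-bundles are both identified with torsors, the former by the Yoneda lemma and the latter by a choice of atlas, so that no 2-functor has to be built by hand. Continuous cocycles are smoothed by applying Whitney approximation to maps that are subject to no relations. This works on any fixed open cover, and it removes the separability hypothesis from the original theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

A smooth principal $G$-bundle over a manifold $M$ can be specified by transition functions, by a classifying map, by descent data, or by a total space. Two elementary observations help to compare these descriptions. First, descent data and total spaces both have a sheaf of sections, which is a torsor, and both can be recovered from it. Second, over one member $U_o$ of an open cover, transition functions take the form $f_{ij}=a_ja_i^{-1}$. The maps $a_j$ can be changed at will without harming the cocycle condition, and this is why continuous cocycles can be smoothed.

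We show that the same two observations work when $G$ is replaced by a strict Lie 2-group $\Gamma$. The four descriptions then become the following, numbered as by Nikolaus and Waldorf \cite{NW}.
\begin{description}
\item[\normalfont Version I:] \emph{\v Cech cocycles}, whose classes form the set $\h^1(M,\Gamma)$.
\item[\normalfont Version II:] \emph{Classifying maps} $M\to\mathfrak B|\Gamma|$, taken up to homotopy.
\item[\normalfont Version III:] \emph{Bundle gerbes}, which form a bicategory $\Grb(M)$.
\item[\normalfont Version IV:] \emph{Principal 2-bundles}, which form a bicategory $\Bun(M)$.
\end{description}
The main result of \cite{NW} is that the four versions are equivalent. It has three parts, and we prove all of them, with the definitions of \cite{NW}.
\begin{itemize}
\item Smooth and continuous \v Cech cohomology agree, so that $\h^1(M,\Gamma)\cong[M,\mathfrak B|\Gamma|]$ (Theorem \ref{th:classifying}). In \cite[Theorem 4.6]{NW} this is proved for smoothly separable $\Gamma$, by means of exact sequences, the smoothing theorems of M\"uller and Wockel \cite{MW}, and connections on abelian gerbes. Our proof needs none of these and applies to every $\Gamma$. This confirms the possibility raised in \cite[Remark 4.2]{NW}.
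\item Isomorphism classes of bundle gerbes are in bijection with $\h^1(M,\Gamma)$ (Theorem \ref{th:gerbesclass}; \cite[Theorem 5.3.2]{NW}). Here we use the customary argument with good covers.
\item There is an equivalence $\Grb(M)\simeq\Bun(M)$, natural in $M$ (Theorem \ref{th:equivalence}; \cite[Theorem 7.1]{NW}). This is the longest part of \cite{NW}. There a 2-functor is given by formulas, its compositors and unitors are constructed, its axioms are checked, and preimages of objects and 1-morphisms are built. We map both sides to torsors, by 2-functors that exist for general reasons. The one point of substance is that every torsor comes from a Lie groupoid with a \emph{strict} action. For a suitable atlas this is a single application of the pentagon axiom.
\end{itemize}

No statement proved in \cite{NW} is used. Besides textbook material on stacks and higher categories, we quote the dictionary between anafunctors and morphisms of stacks, Whitney's approximation theorem, and two results on which \cite{NW} also rests. The first is the theorem of Baez and Stevenson \cite{BS} on \emph{continuous} cocycles. The second is the general theorem of Nikolaus and Schweigert \cite{NS} on the plus construction, which is the construction that defines Version III. Of the latter we need only the part that concerns morphisms.

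Several of our ideas have precursors. Torsors for group stacks, and their relation to non-abelian cohomology, are due to Breen \cite{Breen}; see also \cite{AN}, and \cite{NSS} for a general theory. Cocycle descriptions of other models of 2-bundles are given in \cite{Wockel,BCMNP}. Our strictification is the free-object argument familiar from Mac Lane's coherence theorem. Versions of it are used by Romagny \cite{Romagny} for group actions on stacks, and in \cite[Appendix B]{HSZ} for actions of connected Lie 2-groups on \'etale stacks. Smoothing one patch at a time is classical for ordinary bundles, see \cite{MW}. Recently \'Alvarez, Krishna and Ronchi \cite{AKR} have revisited Versions III and IV; they show that a 2-bundle and its associated bundle gerbe determine equivalent generalized morphisms of Lie 2-groupoids.

Section \ref{sec:prelim} collects what we need about stacks and torsors. Sections \ref{sec:I} to \ref{sec:IV} treat the four versions in turn and contain the first two equivalences. The third is proved in Section \ref{sec:equivalence}.

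\section{Preliminaries}\label{sec:prelim}

Everything in this section is standard; see \cite{Pronk,Blohmann,Lerman} for stacks, \cite{NS} for descent and \cite{Breen} for torsors. Manifolds are finite-dimensional, Hausdorff and second countable. Open covers $\sU=\{U_i\}$ are taken to be countable, and we write $U_{ij}=U_i\cap U_j$ and so on. A cover is \emph{good} if all non-empty finite intersections are contractible. Every cover has a good refinement.

\subsection{Lie Groupoids and Stacks}

Stacks live on the site of manifolds and open covers, and a manifold is identified with the sheaf it represents. For a Lie groupoid $\cX$, let $\cX(U)$ be the groupoid of smooth maps from $U$ to $\cX_0$ and $\cX_1$, and let $[\cX](U)$ be the groupoid of principal right $\cX$-bundles over $U$. A map $f\colon U\to\cX_0$ defines the trivial bundle $\I_f=U\times_{\cX_0}\cX_1$.

An \emph{anafunctor} $\cX\to\cY$ is a principal $\cY$-bundle over $\cX_0$ with a commuting left action of $\cX$. A \emph{transformation} of anafunctors is a smooth map that is equivariant for both actions. These form a bicategory, whose invertible 1-morphisms are the \emph{weak equivalences}. We use three facts.

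\begin{enumerate}[({S}1)]
\item The morphism $\cX(-)\to[\cX]$, $f\mapsto\I_f$, is a \emph{stackification}: a fully faithful and locally essentially surjective morphism to a stack. Restriction along any stackification is an equivalence on categories of morphisms into a stack. Stackification commutes with finite products and with fibre products over a manifold.
\item The assignment $\cX\mapsto[\cX]$ is a product-preserving 2-functor. It induces an equivalence from the category of anafunctors $\cX\to\cY$ to the category of morphisms $[\cX]\to[\cY]$. (By (S1) and the Yoneda lemma, such a morphism amounts to an object of $[\cY](\cX_0)$ with an action of $\cX$.)
\item If $V\to[\cX]$ is given by a principal bundle $Q$ over $V$, then $V\times_{[\cX]}\cX_0$ is represented by $Q$. (A trivialization of a pullback of $Q$ amounts to a section of that pullback.)
\end{enumerate}

\subsection{Lie 2-Groups}

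We fix a strict Lie 2-group $\Gamma$, with crossed module $\partial\colon H\to G$. Thus $\Gamma_0=G$, and $\Gamma_1$ consists of the arrows $(h,g)\colon g\to\partial(h)g$. Composition multiplies the $H$-components, and the group structure is $(h,g)\cdot(h',g')=(h\,\lw{g}{h'},gg')$.

The multiplication of $\Gamma$ induces a tensor product on $[\Gamma]$, and the functors $\Gamma(U)\to[\Gamma](U)$ are monoidal. The inversion of $\Gamma$ gives every principal $\Gamma$-bundle a tensor inverse. The arrows of $\Gamma$ with a given target are parametrized by $H$, so a principal $\Gamma$-bundle is in particular a principal $H$-bundle. Over a contractible manifold it therefore has a section, and is isomorphic to some $\I_f$.

\subsection{Descent}

Let $\mathfrak X$ be a presheaf of bicategories. As usual, we suppress the coherence data for iterated pullbacks. A \emph{descent datum} on $\sU$ consists of objects $X_i$ over $U_i$, 1-isomorphisms $P_{ij}\colon X_i\to X_j$ over $U_{ij}$, and associative 2-isomorphisms $\mu_{ijk}\colon P_{jk}\circ P_{ij}\Rightarrow P_{ik}$ over $U_{ijk}$. A 1-morphism of descent data consists of 1-morphisms $A_i\colon X_i\to X_i'$ and 2-isomorphisms $\eta_{ij}\colon P'_{ij}\circ A_i\Rightarrow A_j\circ P_{ij}$ compatible with $\mu$ and $\mu'$. It is invertible if all $A_i$ are.

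A 2-functor is \emph{fully faithful} if it is an equivalence on Hom-categories. One calls $\mathfrak X$ a \emph{pre-2-stack} if restriction from $\mathfrak X(M)$ to descent data is always fully faithful, that is, if the Hom-categories form stacks. In this case, objects with isomorphic descent data are isomorphic. If restriction is always an equivalence, then $\mathfrak X$ is a \emph{2-stack}. Using surjective submersions in place of open covers leads to the same notions \cite[Section 2.3]{NS}.

A 1-morphism of presheaves of bicategories is an \emph{equivalence} if it is fully faithful and essentially surjective over every manifold. It then has an inverse 1-morphism. Since all our 2-morphisms are invertible, this is a case of the objectwise criterion for the invertibility of natural transformations \cite[Section 3.5]{Cisinski}.

\subsection{Torsors}

Let $\cT$ be a stack with a morphism to $M$. For $f\colon U\to M$ we write $\cT_f$ for the groupoid of objects of $\cT(U)$ over $f$. If $f$ is an open inclusion, these objects are called \emph{sections} over $U$.

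We call $\cT$ a \emph{$\Gamma$-stack over $M$} if each $\cT_f$ is a right module category over $[\Gamma](U)$, compatibly with pullback in $U$. So there are action functors $(x,P)\mapsto x\cdot P$, unit constraints, and associators
\[
\alpha_{x,P,Q}\colon x\cdot(P\otimes Q)\to(x\cdot P)\cdot Q,
\]
subject to the pentagon and triangle axioms. A 1-morphism of $\Gamma$-stacks is a morphism $F$ of stacks over $M$ together with a natural isomorphism $\lambda_{x,P}\colon F(x\cdot P)\to F(x)\cdot P$, compatible with pullback, such that
\begin{equation}\label{eq:equivariant}
(\lambda_{x,P}\cdot\id_Q)\circ\lambda_{x\cdot P,Q}\circ F(\alpha_{x,P,Q})=\alpha_{F(x),P,Q}\circ\lambda_{x,P\otimes Q}.
\end{equation}
Compatibility with the unit follows from the case $P=Q=\I_1$, because $\lambda$ is invertible. A 2-morphism is a natural isomorphism that commutes with $\lambda$. If $F$ is an equivalence of stacks, then $(F,\lambda)$ is invertible, since $\lambda$ can be transported to an adjoint inverse.

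Pullback along $\varphi\colon M'\to M$ is given by $(\varphi^*\cT)_f=\cT_{\varphi\circ f}$. Morphisms into a stack can be glued over an open cover of $M$, as can natural isomorphisms between them, and \eqref{eq:equivariant} is a local condition. Hence $\Gamma$-stacks form a pre-2-stack.

A global section $y$ of $\cT$ defines a 1-morphism
\[
E_y\colon M\times[\Gamma]\to\cT,\qquad(f,P)\mapsto f^*y\cdot P,\qquad\lambda:=\alpha .
\]

\begin{lemma}\label{lem:yoneda}
Evaluation at the unit section $1=(\id_M,\I_1)$ is an equivalence from the category of 1-morphisms $M\times[\Gamma]\to\cT$ to the category of global sections of $\cT$.
\end{lemma}

\begin{proof}
The functor $y\mapsto E_y$ is an inverse. Indeed, $E_y(1)\cong y$ by the unit constraint. For a 1-morphism $(F,\lambda)$, the isomorphisms $\lambda_{f^*1,P}$ define a natural isomorphism $F\cong E_{F(1)}$, which is a 2-morphism by \eqref{eq:equivariant}.
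\end{proof}

\begin{definition}
A $\Gamma$-stack $\cT$ over $M$ is a \emph{torsor} if it has sections near every point and
\[
\tau\colon\cT\times[\Gamma]\to\cT\times_M\cT,\qquad(x,P)\mapsto(x,x\cdot P)
\]
is an equivalence. Torsors form a full sub-2-category $\Tors(M)$ of the $\Gamma$-stacks over $M$.
\end{definition}

\begin{lemma}\label{lem:torsor}
If $y$ is a section of a torsor $\cT$ over $U$, then $E_y\colon U\times[\Gamma]\to\cT|_U$ is an equivalence. Conversely, a $\Gamma$-stack that is locally equivalent to $M\times[\Gamma]$ is a torsor.
\end{lemma}

\begin{proof}
The morphism $\tau$ commutes with the first projections to $\cT$, and $E_y$ is its base change along $y\colon U\to\cT$. For the converse, being a torsor is a local condition on $M$. For $M\times[\Gamma]$, the morphism $\tau$ is induced by the automorphism $(\gamma,\delta)\mapsto(\gamma,\gamma\cdot\delta)$ of the Lie groupoid $\Gamma\times\Gamma$.
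\end{proof}

\section{Version I: \v Cech Cocycles}\label{sec:I}

\begin{definition}
A \emph{cocycle} $c$ on $\sU$ consists of smooth maps $f_{ij}\colon U_{ij}\to G$ and $g_{ijk}\colon U_{ijk}\to\Gamma_1$ such that $g_{ijk}\colon f_{jk}f_{ij}\to f_{ik}$ and
\[
g_{ijl}\circ(g_{jkl}\cdot\id_{f_{ij}})=g_{ikl}\circ(\id_{f_{kl}}\cdot g_{ijk}).
\]
Two cocycles $c,c'$ are \emph{equivalent} if there are smooth maps $a_i\colon U_i\to G$ and $\eta_{ij}\colon U_{ij}\to\Gamma_1$ such that $\eta_{ij}\colon f'_{ij}a_i\to a_jf_{ij}$ and
\begin{equation}\label{eq:coboundary}
(\id_{a_k}\cdot g_{ijk})\circ(\eta_{jk}\cdot\id_{f_{ij}})\circ(\id_{f'_{jk}}\cdot\eta_{ij})=\eta_{ik}\circ(g'_{ijk}\cdot\id_{a_i}).
\end{equation}
The equivalence classes form the set $\h^1(\sU,\Gamma)$, and $\h^1(M,\Gamma)$ is the colimit over all covers. With continuous maps in place of smooth ones we obtain $\h^1_c(\sU,\Gamma)$ and $\h^1_c(M,\Gamma)$.
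\end{definition}

The rest of this section applies to the smooth and the continuous case alike. If $h_{ijk}$ is the $H$-component of $g_{ijk}$, the conditions on a cocycle are
\begin{equation}\label{eq:cocycle}
\partial(h_{ijk})f_{jk}f_{ij}=f_{ik},\qquad h_{ijl}\,h_{jkl}=h_{ikl}\,\lw{f_{kl}}{h_{ijk}} .
\end{equation}
If $e_{ij}^{-1}$ is the $H$-component of $\eta_{ij}$, the conditions on an equivalence are
\begin{equation}\label{eq:action}
f'_{ij}=\partial(e_{ij})\,a_jf_{ij}a_i^{-1},\qquad
h'_{ijk}=e_{ik}\;\lw{a_k}{h_{ijk}}\;e_{jk}^{-1}\;\lw{f'_{jk}}{e_{ij}^{-1}} .
\end{equation}

A \emph{cochain} is an arbitrary family $b=(a,e)$ of maps $a_i\colon U_i\to G$ and $e_{ij}\colon U_{ij}\to H$. Cochains form a group under
\[
(a,e)(a',e')=(a_ia_i',\;e_{ij}\,\lw{a_j}{e'_{ij}}),
\]
and \eqref{eq:action} defines a pointwise action $c'=b\cdot c$ of this group on cocycles. To see this, write $(a,e)=(1,e)(a,1)$. The cochain $(a,1)$ conjugates, replacing $g_{ijk}$ by $\id_{a_k}\cdot g_{ijk}\cdot\id_{a_i^{-1}}$. The cochain $(1,e)$ transports along the arrows $\epsilon_{ij}=(e_{ij},f_{ij})$, replacing $g_{ijk}$ by $\epsilon_{ik}\circ g_{ijk}\circ(\epsilon_{jk}\cdot\epsilon_{ij})^{-1}$. Both operations are actions on cocycles, and conjugation by $a$ turns transport along $e_{ij}$ into transport along $\lw{a_j}{e_{ij}}$. Thus the equivalence classes of cocycles are the orbits of the group of cochains.

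Let $c_0$ be the cocycle with $f_{ij}=1$ and $h_{ijk}=1$. The next lemma describes cocycles and the stabilizer of $c_0$, locally, by maps that satisfy no relations.

\begin{lemma}\label{lem:free}
Fix an index $o$, and restrict all cocycles and cochains to $U_o$.
\begin{enumerate}[(a)]
\item For every cocycle $c$, the cochain $\sigma(c)$ with $a_j=f_{oj}$ and $e_{ij}=h_{oij}^{-1}$ satisfies $\sigma(c)\cdot c_0=c$.
\item For every family $w$ of maps $z\colon U_o\to G$ and $d_j\colon U_{oj}\to H$, the cochain $\kappa(w)$ with $a_j=\partial(d_j)z$ and $e_{ij}=d_id_j^{-1}$ fixes $c_0$. Every cochain $(a,e)$ that fixes $c_0$ is of this form, with $z=a_o$ and $d_j=e_{jo}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:action}, statement (a) reads
\[
f_{ij}=\partial(h_{oij})^{-1}f_{oj}f_{oi}^{-1},\qquad h_{ijk}=h_{oik}^{-1}\,h_{ojk}\,\lw{f_{jk}}{h_{oij}} .
\]
This is \eqref{eq:cocycle} for the indices $(o,i,j)$ and $(o,i,j,k)$. Again by \eqref{eq:action}, a cochain fixes $c_0$ exactly when $a_i=\partial(e_{ij})a_j$ and $e_{ik}=e_{ij}e_{jk}$. The cochain $\kappa(w)$ satisfies these equations. For the converse, put $j=o$ in the first and $k=o$ in the second.
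\end{proof}

\section{Version II: Classifying Maps}\label{sec:II}

The realization $|\Gamma|$ of the nerve of $\Gamma$ is a topological group. A \emph{classifying map} is a continuous map from $M$ to its classifying space $\mathfrak B|\Gamma|$. Such maps are related to continuous cocycles, so our task is to prove the following.

\begin{proposition}\label{prop:smoothing}
For every Lie 2-group $\Gamma$ and every open cover $\sU$ of a manifold $M$, the map $\h^1(\sU,\Gamma)\to\h^1_c(\sU,\Gamma)$ is bijective.
\end{proposition}

We use Whitney's approximation theorem in this form \cite[Theorem 6.26]{Lee}: a continuous map of manifolds that is smooth on a neighbourhood of a closed set is homotopic, relative to that set, to a smooth map. A family of maps defined on open subsets of $M$ is said to have a property \emph{near} a set $B$ if there is one neighbourhood of $B$ on which all its members have that property, where defined.

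\begin{lemma}\label{lem:whitney}
Let $A,B\subset M$ be closed and let $V\supset A$ be open. Let $u$ be a family of continuous maps from open subsets of $V$ to manifolds, and suppose $u$ is smooth near $B$. Then there are a set $D\subset V$, closed in $M$, and a family $u'$ of continuous maps with the same domains and targets, such that $u'$ is smooth near $A$, and $u'=u$ both near $B$ and outside $D$.
\end{lemma}

\begin{proof}
Choose a closed neighbourhood $B'$ of $B$ near which $u$ is smooth. Choose a continuous function $\phi\colon M\to[0,1]$ that equals $1$ near $A$ and has support $D\subset V$. For each member $v\colon O\to N$ of $u$, take a homotopy $v_t$, relative to $O\cap B'$, from $v_0=v$ to a smooth map $v_1$. Put $v'(x):=v_{\phi(x)}(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smoothing}]
Choose compact sets $A_1,A_2,\dots$ whose interiors cover $M$, each contained in a member of $\sU$. Put $B_n=A_1\cup\dots\cup A_n$ and $B_0=\emptyset$. In both halves of the proof we construct continuous cochains $b_n$ with $b_{n+1}=b_n$ near $B_n$. They determine a continuous cochain $b$ with $b=b_n$ on $B_n$ for all $n$. In the step from $n$ to $n+1$ we choose $o$ with $A_{n+1}\subset U_o$, and use Lemma \ref{lem:whitney} with $A=A_{n+1}$, $B=B_n$ and $V=U_o$.

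\emph{Surjectivity.} Let $c$ be a continuous cocycle. Starting from $b_0=1$, we arrange that $b_n\cdot c$ is smooth near $B_n$. Given $b_n$, apply Lemma \ref{lem:whitney} to the cochain $u:=\sigma(b_n\cdot c)$ over $U_o$, and put
\[
b_{n+1}:=u'u^{-1}b_n\ \text{ on }U_o,\qquad b_{n+1}:=b_n\ \text{ on }M\setminus D .
\]
The two formulas agree on $U_o\setminus D$, and $b_{n+1}=b_n$ near $B_n$. Over $U_o$ we have $b_{n+1}\cdot c=u'\cdot c_0$, which is smooth near $A_{n+1}$. This completes the step. In the limit, $b\cdot c$ is smooth.

\emph{Injectivity.} Let $c,c'$ be smooth cocycles, and let $b_0$ be a continuous cochain with $b_0\cdot c=c'$. We arrange that $b_n\cdot c=c'$ and that $b_n$ is smooth near $B_n$. Given $b_n$, the cochain $\sigma(c')^{-1}b_n\,\sigma(c)$ over $U_o$ fixes $c_0$. By Lemma \ref{lem:free} it equals $\kappa(w)$ for a family $w$ that is smooth near $B_n$. Apply Lemma \ref{lem:whitney} to $w$, and put
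\[
b_{n+1}:=\sigma(c')\,\kappa(w')\,\sigma(c)^{-1}\ \text{ on }U_o,\qquad b_{n+1}:=b_n\ \text{ on }M\setminus D .
\]
Again the formulas agree on the overlap, and $b_{n+1}=b_n$ near $B_n$. The cochain $b_{n+1}$ is smooth near $A_{n+1}$, and it sends $c$ to $c'$ because $\kappa(w')$ fixes $c_0$. In the limit, $b$ is smooth and $b\cdot c=c'$.
\end{proof}

Baez and Stevenson \cite[Theorem 1]{BS} prove that $\h^1_c(M,\Gamma)\cong[M,\mathfrak B|\Gamma|]$ whenever $\Gamma$ is a well-pointed topological 2-group and $M$ is a paracompact Hausdorff space admitting good covers. (They order the indices the other way and normalize their cocycles; neither changes the cohomology set.) Lie 2-groups and manifolds satisfy these hypotheses. Passing to the colimit over $\sU$ in Proposition \ref{prop:smoothing}, we obtain the equivalence of Versions I and II.

\begin{theorem}\label{th:classifying}
For every Lie 2-group $\Gamma$ and every manifold $M$ we have bijections
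\[
\h^1(M,\Gamma)\cong\h^1_c(M,\Gamma)\cong[M,\mathfrak B|\Gamma|].
\]
\end{theorem}

\section{Version III: Bundle Gerbes}\label{sec:III}

\subsection{The Bicategory of Bundle Gerbes}

The monoidal stack $[\Gamma]$ can be viewed as a pre-2-stack with a single object over each manifold. In \cite[Section 5.1]{NW}, $\Grb$ is defined as the result of applying the plus construction of \cite{NS} to it. We recall the outcome, writing bundles and their morphisms fibrewise. The symbol $Y^{[k]}$ denotes a $k$-fold fibre product over $M$.

\begin{definition}
A \emph{bundle gerbe} $\cG=(Y,P,\mu)$ over $M$ consists of a surjective submersion $Y\to M$, a principal $\Gamma$-bundle $P$ over $Y^{[2]}$, and an associative isomorphism $\mu\colon P_{y',y''}\otimes P_{y,y'}\to P_{y,y''}$ over $Y^{[3]}$. The \emph{trivial} bundle gerbe $\cI$ has $Y=M$ and $P=\I_1$.
\end{definition}

A 1-morphism $(Z,Q,\beta)\colon(Y_1,P^1,\mu^1)\to(Y_2,P^2,\mu^2)$ has a common refinement $Z$, that is, a manifold with surjective submersions $z\mapsto z_1$ and $z\mapsto z_2$ to $Y_1$ and $Y_2$ over $M$. It further has a principal $\Gamma$-bundle $Q$ over $Z$ and an isomorphism
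\[
\beta\colon P^2_{z_2,z'_2}\otimes Q_z\to Q_{z'}\otimes P^1_{z_1,z'_1}
\]
over $Z^{[2]}$, compatible with $\mu^1$ and $\mu^2$. Two 1-morphisms are composed by tensoring their bundles over the fibre product of their refinements over the middle submersion. The identity is the unit bundle over $Y$.

A 2-morphism $(Z,Q,\beta)\Rightarrow(Z',Q',\beta')$ is represented by an isomorphism $P^2_{z_2,z'_2}\otimes Q_z\to Q'_{z'}\otimes P^1_{z_1,z'_1}$ over a common refinement of $Z$ and $Z'$, compatible with $\beta$, $\beta'$ and the products. In particular, if $Z=Z'$, every isomorphism $Q\to Q'$ that intertwines $\beta$ and $\beta'$ gives a 2-morphism.

Nikolaus and Schweigert \cite[Theorem 3.3]{NS} show that for any pre-2-stack $\mathfrak X$, the plus construction $\mathfrak X^+$ is a 2-stack and $\mathfrak X\to\mathfrak X^+$ is fully faithful. We need only the following two consequences.
\begin{enumerate}[({G}1)]
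\item $\Grb$ is a pre-2-stack.
\item The monoidal functor $[\Gamma](M)\to\Hom(\cI,\cI)$ is an equivalence.
\end{enumerate}

\subsection{Local Trivializations}

As in Murray's abelian theory \cite{Murray}, a section of $Y$ trivializes a bundle gerbe. In a subscript, a section stands for its value at the relevant point of $M$.

\begin{lemma}\label{lem:local}
Let $\cG=(Y,P,\mu)$ be a bundle gerbe over $M$.
\begin{enumerate}[(a)]
\item A section $s\colon U\to Y$ over an open set determines a 1-isomorphism $\cA_s\colon\cI\to\cG|_U$.
\item If $s_i\colon U_i\to Y$ are sections over a cover $\sU$, then the descent datum of $\cG$ on $\sU$ is isomorphic to $(\cI,P_{s_i,s_j},\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By associativity, a tensor product of fibres of $P$ along a chain of points from $y$ to $y'$ has a unique iterated product map to $P_{y,y'}$. All structure maps below are given by $\mu^{\pm1}$ and commute with these iterated products. Hence all the required compatibility diagrams commute.

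(a) We may assume $U=M$. Define 1-morphisms $\cA_s\colon\cI\to\cG$ and $\cB\colon\cG\to\cI$, both with refinement $Y$, by
\[
\cA_s:\quad Q_y=P_{s,y},\ \ \beta=\mu;\qquad\qquad\cB:\quad Q_y=P_{y,s},\ \ \beta=\mu^{-1}.
\]
The composite $\cA_s\circ\cB$ has refinement $Y^{[2]}$ and fibre $P_{s,y_2}\otimes P_{y_1,s}$ at $(y_1,y_2)$. The iterated product
\[
P_{y_2,y}\otimes P_{s,y_2}\otimes P_{y_1,s}\to P_{y_1,y},\qquad(y_1,y_2,y)\in Y^{[3]},
\]
is a 2-isomorphism $\cA_s\circ\cB\Rightarrow\id_\cG$. The other composite $\cB\circ\cA_s$ is invertible by (G2), since every principal $\Gamma$-bundle has a tensor inverse. So $\cA_s$ has a right and a left inverse.

(b) The maps $\mu^{-1}\colon P_{s_i,y}\to P_{s_j,y}\otimes P_{s_i,s_j}$ are 2-isomorphisms $\eta_{ij}\colon\cA_{s_i}\Rightarrow\cA_{s_j}\circ P_{s_i,s_j}$. The family $(\cA_{s_i},\eta_{ij})$ is a 1-morphism from $(\cI,P_{s_i,s_j},\mu)$ to the descent datum of $\cG$. It is invertible by (a).
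\end{proof}

\begin{remark}\label{rem:effective}
A descent datum $D=(\cI,P_{ij},\mu_{ijk})$ on $\sU$, where the $P_{ij}$ are principal $\Gamma$-bundles, is the same thing as a bundle gerbe $\cG_D$ with $Y=\bigsqcup U_i$. By Lemma \ref{lem:local}(b), applied to the inclusions $U_i\to Y$, the descent datum of $\cG_D$ is isomorphic to $D$.
\end{remark}

\subsection{Classification by Cocycles}

A cocycle $c$ defines the descent datum $D(c)=(\cI,\I_{f_{ij}},g_{ijk})$, and so a bundle gerbe $\cG_c:=\cG_{D(c)}$.

\begin{theorem}\label{th:gerbesclass}
The assignment $c\mapsto\cG_c$ induces a bijection from $\h^1(M,\Gamma)$ to the set of isomorphism classes of bundle gerbes over $M$.
\end{theorem}

\begin{proof}
Let $c,c'$ be cocycles on a good cover. By (G1) and Remark \ref{rem:effective}, we have $\cG_c\cong\cG_{c'}$ if and only if $D(c)\cong D(c')$. By (G2), the components $A_i$ of a 1-morphism $D(c)\to D(c')$ may be taken to be principal $\Gamma$-bundles, and they are automatically invertible. Since $U_i$ is contractible, we may even take $A_i=\I_{a_i}$. By (S1), the $\eta_{ij}$ are then smooth maps to $\Gamma_1$, and their compatibility condition is \eqref{eq:coboundary}. So $\cG_c\cong\cG_{c'}$ if and only if $c$ and $c'$ are equivalent.

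By Lemma \ref{lem:local}(b) and (G1), refining the cover does not change the isomorphism class of $\cG_c$. Good covers are cofinal, so the map is well defined and injective. Finally, any bundle gerbe $\cG$ has sections $s_i$ over some good cover. Trivializing the bundles $P_{s_i,s_j}$ turns its descent datum into one of the form $D(c)$, and then $\cG\cong\cG_c$ by (G1).
\end{proof}

\section{Version IV: Principal 2-Bundles}\label{sec:IV}

\begin{definition}[{\cite[Section 6.1]{NW}}]\label{def:2bundle}
Let $\cP$ be a Lie groupoid with a smooth functor $\pi\colon\cP\to M$ that is a surjective submersion on objects. Let $R\colon\cP\times\Gamma\to\cP$ be a smooth functor over $M$ that is a strictly associative and strictly unital action. These data form a \emph{principal 2-bundle} if $(\mathrm{pr}_1,R)\colon\cP\times\Gamma\to\cP\times_M\cP$ is a weak equivalence.

A \emph{1-morphism} is an anafunctor $F\colon\cP_1\to\cP_2$ over $M$ with a transformation $\lambda\colon F\circ R_1\Rightarrow R_2\circ(F\times\id)$. It is required that on $\cP_1\times\Gamma\times\Gamma$, applying $\lambda$ twice agrees with multiplying in $\Gamma$ and applying $\lambda$ once. A \emph{2-morphism} is a transformation that commutes with $\lambda$. Pullback is given by fibre product. The resulting presheaf of bicategories is $\Bun$.
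\end{definition}

For any $(\cP,\pi,R)$ as above, (S2) makes $[\cP]$ a $\Gamma$-stack over $M$. It has local sections because $\pi$ does, and its morphism $\tau$ is induced by $(\mathrm{pr}_1,R)$. Hence, by (S1) and (S2),
\begin{equation}\label{eq:principal}
\cP\text{ is a principal 2-bundle}\quad\Longleftrightarrow\quad[\cP]\text{ is a torsor.}
\end{equation}

\begin{proposition}\label{prop:psi}
The assignment $\cP\mapsto[\cP]$ is a 1-morphism $\Psi\colon\Bun\to\Tors$ of presheaves of bicategories, and it is fully faithful over every manifold.
\end{proposition}

\begin{proof}
By (S2), anafunctors over $M$ correspond to morphisms of stacks over $M$, and transformations correspond bijectively to natural isomorphisms. The correspondence respects products and composition. It therefore carries the condition on $\lambda$ in Definition \ref{def:2bundle} to \eqref{eq:equivariant}, and it matches the two notions of 2-morphism. So $\Psi$ is a fully faithful 2-functor over each $M$. For a smooth map $M'\to M$, the projections induce an equivalence $[M'\times_M\cP]\simeq M'\times_M[\cP]$ by (S1). These equivalences are natural and coherent by the universal property of the fibre product.
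\end{proof}

\section{Equivalence of Bundle Gerbes and Principal 2-Bundles}\label{sec:equivalence}

\begin{theorem}\label{th:equivalence}
For every Lie 2-group $\Gamma$ there are equivalences of pre-2-stacks
\[
\Grb\ \xrightarrow{\ \Phi\ }\ \Tors\ \xleftarrow{\ \Psi\ }\ \Bun .
\]
In particular, the bicategories $\Grb(M)$ and $\Bun(M)$ are equivalent, naturally in $M$.
\end{theorem}

As $\Grb$ is a 2-stack by \cite[Theorem 3.3]{NS}, all three are then 2-stacks. The statement about $\Phi$ is Proposition \ref{prop:phi}. We already know that $\Psi$ is fully faithful, and Proposition \ref{prop:strict} shows that it is essentially surjective.

\subsection{From Bundle Gerbes to Torsors}

To a bundle gerbe $\cG$ over $M$ we assign its stack of trivializations,
\[
\Phi(\cG)_f:=\Hom(\cI,f^*\cG)\qquad\text{for }f\colon U\to M .
\]
It is a stack by (G1), and $[\Gamma](U)$ acts on it by precomposition with endomorphisms of $\cI$. On 1-morphisms and 2-morphisms, $\Phi$ is given by postcomposition. Thus $\Phi$ is a represented 2-functor: its coherence data, including those for pullbacks, are the ones of $\Grb$.

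By (G2) we have $\Phi(\cI)\simeq M\times[\Gamma]$. By Lemma \ref{lem:local}(a), every $\Phi(\cG)$ is locally of this form. So it takes values in groupoids, and it is a torsor by Lemma \ref{lem:torsor}.

\begin{proposition}\label{prop:phi}
The 2-functor $\Phi\colon\Grb(M)\to\Tors(M)$ is an equivalence for every $M$.
\end{proposition}

\begin{proof}
\emph{Fully faithful.} As $U$ runs through the open subsets of $M$, the functors
\[
\Hom(\cG|_U,\cG'|_U)\to\Hom(\Phi(\cG)|_U,\Phi(\cG')|_U)
\]
form a morphism of stacks. Being an equivalence is a local property, so by Lemma \ref{lem:local}(a) we may assume $\cG=\cI$. Now compose with evaluation at the unit section, which is an equivalence by Lemma \ref{lem:yoneda}. The composite is the endofunctor $\cA\mapsto\cA\circ\id_\cI$ of $\Hom(\cI,\cG'|_U)$, which is isomorphic to the identity.

\emph{Essentially surjective.} By Lemma \ref{lem:torsor}, a torsor $\cT$ is equivalent to $\Phi(\cI)$ over the members of some cover. So its descent datum is isomorphic to one whose objects are all $\Phi(\cI)$. By full faithfulness and (G2), the latter is isomorphic to $\Phi(D)$ for a descent datum $D$ as in Remark \ref{rem:effective}. Hence $\Phi(\cG_D)$ and $\cT$ have isomorphic descent data. They are equivalent because $\Tors$ is a pre-2-stack.
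\end{proof}

\subsection{From Torsors to Principal 2-Bundles}

The idea is to choose an atlas on which $G$ acts freely. This fixes a strict action on objects, and the action on morphisms is then forced.

\begin{proposition}\label{prop:strict}
For every torsor $\cT$ over $M$ there is a principal 2-bundle $\cP$ with $[\cP]\simeq\cT$ in $\Tors(M)$.
\end{proposition}

\begin{proof}
Choose sections $y_i$ of $\cT$ over a cover $\sU$, and regard them as one object $y$ over $Y=\bigsqcup U_i$. We restrict the action along the monoidal functors $\Gamma(U)\to[\Gamma](U)$ and keep the letter $\alpha$ for the associator. Put
\[
\cP_0:=Y\times G,\qquad\theta\colon\cP_0\to\cT,\qquad\theta(x,g):=x^*y\cdot g\quad\text{for }(x,g)\colon U\to\cP_0 .
\]
Let $\cP(U)$ be the groupoid whose objects are the smooth maps $p\colon U\to\cP_0$, and whose morphisms $p\to p'$ are the morphisms $\theta(p)\to\theta(p')$ in $\cT(U)$. Its sheaf of morphisms is $\cP_1=\cP_0\times_\cT\cP_0$.

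\emph{Step 1: $\cP$ is a Lie groupoid that presents $\cT$.} Let $V\to\cT$ be a morphism from a manifold, and let $V_i\subset V$ be the preimage of $U_i$. We identify $\cT|_{U_i}$ with $U_i\times[\Gamma]$ by means of $E_{y_i}$. Then $V_i\to\cT$ is given by a principal $\Gamma$-bundle $Q_i$ over $V_i$, and the restriction of $\theta$ to $U_i\times G$ is the canonical morphism to $U_i\times[\Gamma]$. By (S3),
\begin{equation}\label{eq:atlas}
V\times_\cT\cP_0\cong\bigsqcup_iQ_i .
\end{equation}
This is a manifold, and its projection to $V$ is a surjective submersion.

Taking $V=\cP_0$, we see that $\cP_1$ is a manifold and that the source map is a surjective submersion. By symmetry, so is the target map. The remaining structure maps are morphisms of represented sheaves, and hence smooth. The projection $\cP_0\to M$ is a surjective submersion, and it extends to a functor $\pi$ because $\cT$ lies over $M$. Finally, $\theta\colon\cP(-)\to\cT$ is fully faithful by construction. It is locally essentially surjective because \eqref{eq:atlas} has local sections over $V$. So $\theta$ is a stackification.

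\emph{Step 2: the strict action.} For $p=(x,g)\colon U\to\cP_0$ and $k\colon U\to G$, put
\[
R(p,k):=pk:=(x,gk),\qquad\lambda_{p,k}:=\alpha_{x^*y,g,k}\colon\theta(pk)\to\theta(p)\cdot k .
\]
For $\rho\colon p\to p'$ in $\cP(U)$ and $\gamma\colon k\to k'$ in $\Gamma(U)$, put
\begin{equation}\label{eq:R}
R(\rho,\gamma):=\lambda_{p',k'}^{-1}\circ(\rho\cdot\gamma)\circ\lambda_{p,k}.
\end{equation}
This is a functor that commutes with pullback in $U$, and so it is a smooth functor $R\colon\cP\times\Gamma\to\cP$ over $M$. The pentagon axiom for $(x^*y,g,k,l)$ states that
\begin{equation}\label{eq:pentagon}
(\lambda_{p,k}\cdot\id_l)\circ\lambda_{pk,l}=\alpha_{\theta(p),k,l}\circ\lambda_{p,kl}\ \colon\ \theta(pkl)\to(\theta(p)\cdot k)\cdot l .
\end{equation}
Call this isomorphism $\Lambda_{p,k,l}$, and let $\delta\colon l\to l'$ be a further arrow of $\Gamma(U)$. Then
\[
R(R(\rho,\gamma),\delta)=\Lambda_{p',k',l'}^{-1}\circ\big((\rho\cdot\gamma)\cdot\delta\big)\circ\Lambda_{p,k,l}=R(\rho,\gamma\cdot\delta).
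\]
The first equality uses the left side of \eqref{eq:pentagon}. The second uses the right side and the naturality of $\alpha$. Thus $R$ is strictly associative. The functor $R(-,1)$ fixes objects, is idempotent by associativity, and is faithful by \eqref{eq:R}. It is therefore the identity, and $R$ is strictly unital.

\emph{Step 3: conclusion.} Equation \eqref{eq:R} says that $\lambda$ is natural, and \eqref{eq:pentagon} is condition \eqref{eq:equivariant} for the pair $(\theta,\lambda)$. Apply (S1) to $\cP$, $\cP\times\Gamma$ and $\cP\times\Gamma\times\Gamma$. It shows that $\theta$ extends to an equivalence $[\cP]\to\cT$, that $\lambda$ extends to $[\cP]\times[\Gamma]$, and that the extension satisfies \eqref{eq:equivariant}. So $[\cP]\simeq\cT$ as $\Gamma$-stacks over $M$. In particular $[\cP]$ is a torsor, and $\cP$ is a principal 2-bundle by \eqref{eq:principal}.
\end{proof}

This completes the proof of Theorem \ref{th:equivalence}.

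\begin{remark}
The equivalence can be read off from the proofs. The bundle gerbe of a principal 2-bundle consists of the transition bundles between local sections. Conversely, let $\cG=(Y,P,\mu)$ with $Y=\bigsqcup U_i$, and apply Proposition \ref{prop:strict} to $\Phi(\cG)$ with the sections of Lemma \ref{lem:local}. Then $\cP_0=Y\times G$, and \eqref{eq:atlas} gives $\cP_1\cong P\times G$. These are the manifolds on which Nikolaus and Waldorf define their 2-bundle by explicit formulas \cite[Section 7.2]{NW}.
\end{remark}

\end{document}
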